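\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{upgreek}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ADH}[thm]{ADH}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\upl{\uplambda}
\newcommand\rc{\mathrm{rc}}
\DeclareMathOperator\trdeg{trdeg}
\renewcommand\epsilon{\varepsilon}

\title{Counting Liouville closures with a second derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $H$-field has one or two Liouville closures, by a theorem of Aschenbrenner and van den Dries. Gehret showed that it has just one precisely when it is grounded or $\upl$-free. We give a short proof of Gehret's theorem. The main step is that $\upl$-freeness survives the adjunction of an integral or an exponential integral. Such an extension carries a second derivation commuting with the given one, and we deduce the main step from a single sign computation with this derivation. The argument treats all integrals and exponential integrals at once, and it uses no pseudocauchy sequences.
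\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Each of the differential equations
\[
\tag{$\ast$} t'=a \qquad\text{and}\qquad t'=at
\]
has a one-parameter group of symmetries, namely $t\mapsto t+c$ for the first and $t\mapsto ct$ for the second. The infinitesimal generators $d/dt$ and $t\,d/dt$ of these groups are derivations which commute with $f\mapsto f'$. We use this observation to count the ways of closing an \emph{$H$-field} under solutions of ($\ast$).

\medskip\noindent
Aschenbrenner and van den Dries~\cite{MZ} introduced $H$-fields as a common setting for fields of transseries and Hardy fields containing $\R$. Repeatedly taking real closures and solving the equations ($\ast$) leads from an $H$-field $K$ to a \emph{Liouville closure} of $K$. They proved that there are one or two possible outcomes up to isomorphism over $K$: one if $K$ is \emph{grounded}, and two if $K$ has a \emph{gap}. Gehret~\cite[Theorem 12.1]{Gehret} settled the remaining case, that of \emph{asymptotic integration}. Here there is one Liouville closure if $K$ is \emph{$\upl$-free}, and there are two otherwise. Our purpose is to give a simpler proof of his theorem, which appears below as Theorem~\ref{main}.

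\medskip\noindent
The difficulty lies in showing that $\upl$-freeness persists when a solution of ($\ast$) is adjoined. In~\cite{Gehret} these adjunctions are sorted into four kinds. One kind is covered by~\cite[\S11.6]{ADH}. For each of the other three, Gehret estimates how fast the new element is approximated from $K$, and he transfers the estimate to rational functions of that element; this is his \emph{yardstick argument}. Kaplan~\cite{Kaplan} has since extended the theorem to $H$-fields with additional o-minimal structure, and Aschenbrenner, van den Dries, and van der Hoeven use it in~\cite{Normalizing,Revisiting}.

\medskip\noindent
We need neither the division into kinds nor the estimates. Suppose $K$ is real closed and $\upl$-free, and that adjoining a solution of ($\ast$) produces an element $\upl$ violating $\upl$-freeness. Let $D$ be the second derivation. For a suitable $\phi\in K$, the element
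\[
\mu\ =\ \upl-2\left(\frac{\upl+\phi'/\phi}{\phi}\right)'
\]
realizes the same cut in $K$ as $\upl$, while $D\mu$ and $D\upl$ have opposite signs. This is impossible, since a decreasing semialgebraic function over $K$ cannot map a cut of $K$ into itself. The ordering is essential to this argument, so we do not recover the auxiliary results of~\cite{Gehret} on unordered fields.

\medskip\noindent
As in~\cite{Gehret}, statements imported from the book~\cite{ADH} carry the label ``ADH''. We have two of them: ADH~\ref{basics} lists basic properties of $H$-fields, and ADH~\ref{known} contains the results of~\cite{MZ} from which Gehret also starts. We assume no result from~\cite{Gehret}, and no result about $\upl$-freeness from any source.

\medskip\noindent
In \S\ref{RCF} we prove the fact about cuts just mentioned, and in \S\ref{Hfields} we review $H$-fields. In \S\ref{freeness} we first give direct proofs of the few known facts about $\upl$-freeness that we need, and then carry out the sign argument (Proposition~\ref{sign}), which is the new part of the proof. In \S\ref{integration} we apply it to Liouville extensions, and in \S\ref{number} we deduce the theorem.

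\subsection{Conventions}
Fields have characteristic zero, and so do the residue fields of valued fields. For a field with valuation $v$ we write $f\preccurlyeq g$, $f\prec g$, $f\asymp g$ for $vf\geq vg$, $vf>vg$, $vf=vg$, respectively, and $f\sim g$ for $f-g\prec g$. If the field is ordered and its valuation ring is convex, then $f\sim g$ forces $f$ and $g$ to have the same sign, and $v(f^2+g^2)=2\min(vf,vg)$ for all $f,g$. The real closure of an ordered field $K$ is denoted by $K^{\rc}$. A \textbf{$K$-derivation} on a field $L\supseteq K$ is a derivation $L\to L$ which vanishes on $K$. We write $\dot F$ for the ordinary derivative of a polynomial or function $F$ of one variable.

\section{Real closed fields}
\label{RCF}

\noindent
\emph{Throughout this section $K\subseteq L$ are real closed fields with $\trdeg(L|K)=1$.} ``Definable'' means definable in the ordered field $L$ with parameters from $K$. We use three standard facts; see~\cite[Chapters 2 and 7]{Tame}. A definable subset of $L$ is a finite union of points of $K$ and open intervals with endpoints in $K\cup\{\pm\infty\}$. A definable function $L\to L$ is differentiable outside a finite subset of $K$. Finally, definable functions obey the mean value theorem.

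\medskip\noindent
Elements $x,y\in L\setminus K$ \textbf{realize the same cut} in $K$ if no element of $K$ lies between them.

\begin{lemma}
\label{cut}
Let $D$ be a $K$-derivation on $L$. If $x,y\in L\setminus K$ realize the same cut in $K$, then $Dx\cdot Dy\geq 0$.
\end{lemma}
\begin{proof}
We may assume $x<y$. Since $[x,y]\cap K=\emptyset$, a definable set which meets $[x,y]$ contains an open interval around $[x,y]$.

As $x$ is transcendental over $K$, there is $P\in K[X,Y]$ such that $y$ is a simple zero of $P(x,Y)$, say its $j$th zero in $L$ in increasing order. For $t\in L$, let $F(t)$ be the $j$th zero of $P(t,Y)$ if there is one, and $0$ otherwise. Then $F$ is definable and $F(x)=y$. The conditions
\[
P(t,F(t))=0,\qquad F(t)>t,\qquad \text{$F$ is differentiable at $t$}
\]
hold at $t=x$, hence on an open interval around $[x,y]$. In particular $F(y)>y=F(x)$. By the mean value theorem $\dot F$ is positive somewhere on $[x,y]$, hence everywhere on $[x,y]$.

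Now differentiate $P(t,F(t))=0$ at $t=x$, and apply $D$ to $P(x,y)=0$. This gives
\[
P_X(x,y)+P_Y(x,y)\dot F(x)\ =\ 0,\qquad P_X(x,y)Dx+P_Y(x,y)Dy\ =\ 0.
\]
Since $P_Y(x,y)\neq0$, we obtain $Dy=\dot F(x)Dx$, with $\dot F(x)>0$.
\end{proof}

\section{$H$-fields}
\label{Hfields}

\noindent
Let $K$ be an ordered differential field with derivation $\partial\colon f\mapsto f'$ and constant field $C$, and put $f^\dagger:=f'/f$ for $f\neq 0$. The convex hull of $C$ is a valuation ring of $K$; let $v\colon K^\times\to\Gamma$ be its valuation. Then $K$ is an \textbf{$H$-field} if for all $f\in K$:
\begin{itemize}
\item[(H1)] if $f>C$, then $f'>0$;
\item[(H2)] if $f\preccurlyeq 1$, then $f-c\prec 1$ for some $c\in C$.
\end{itemize}
Extensions and isomorphisms of $H$-fields respect the ordering, the valuation, and the derivation. It is clear from the axioms that a differential subfield of an $H$-field which contains all its constants is again an $H$-field.

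\medskip\noindent
\emph{From now on $K$ is an $H$-field.} With $g$ ranging over $K^\times$, put
\[
\Phi:=\{g^\dagger: g\not\asymp1\},\qquad \Psi:=v(\Phi),\qquad
(\Gamma^{<})':=\{v(g'):g\succ1\},\qquad (\Gamma^{>})':=\{v(g'):g\prec1\},
\]
and $(\Gamma^{\neq})':=(\Gamma^{<})'\cup(\Gamma^{>})'$. For another $H$-field $L$ we write $C_L$, $\Gamma_L$, $\Phi_L$, $\Psi_L$. One calls $K$ \textbf{grounded} if $\Psi$ has a maximum. A \textbf{gap} in $K$ is an element $\beta\in\Gamma$ with $\Psi<\beta<(\Gamma^>)'$, and $K$ has \textbf{asymptotic integration} if $(\Gamma^{\neq})'=\Gamma$.

\begin{ADH}
\label{basics}
Every $H$-field $K$ has the following properties.
\begin{enumerate}
\item $K$ is differential-valued~\cite[\S10.1 and \S10.5]{ADH}; in particular,
\[
\tag{DV} u'\prec\phi\qquad\text{for all $u\preccurlyeq 1$ in $K$ and all $\phi\in\Phi$.}
\]
\item Exactly one of the following holds: $K$ is grounded, $K$ has a gap, $K$ has asymptotic integration. If $\beta$ is a gap in $K$, then $\Gamma\setminus(\Gamma^{\neq})'=\{\beta\}$~\cite[9.2.16]{ADH}.
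\item $K^{\rc}$ is an $H$-field extension of $K$ with constant field $C^{\rc}$, value group $\Q\Gamma$, and $\Psi_{K^{\rc}}=\Psi$~\cite[10.5.6 and \S6.5]{ADH}.
\end{enumerate}
\end{ADH}

\noindent
By (DV) we have $(ug)^\dagger\sim g^\dagger$ whenever $u\asymp1$ and $0\neq g\not\asymp1$. So for such $g$, the value $v(g^\dagger)$ depends only on $vg$.

\medskip\noindent
A differential field $L\supseteq K$ is a \textbf{Liouville extension} of $K$ if $C_L$ is algebraic over $C$ and every element of $L$ lies in a subfield $K(t_1,\dots,t_n)$ of $L$ where, for each $i$, either $t_i$ is algebraic over $K(t_1,\dots,t_{i-1})$, or one of $t_i'$, $t_i^\dagger$ lies in $K(t_1,\dots,t_{i-1})$. Being a Liouville extension is transitive. A \textbf{Liouville closure} of $K$ is a real closed Liouville $H$-field extension $L$ of $K$ such that $L=\partial L=(L^\times)^\dagger$.

\section{$\upl$-freeness}
\label{freeness}

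\subsection{$\upl$-elements}

\begin{definition}
An element $\upl$ of a valued field extension of $K$ is a \textbf{$\upl$-element over $K$} if
\[
\upl+\phi^\dagger\ \prec\ \phi\qquad\text{for all $\phi\in\Phi$.}
\]
We call $K$ \textbf{$\upl$-free} if $K$ is ungrounded, $\Gamma\neq\{0\}$, and $K$ contains no $\upl$-element over $K$.
\end{definition}

\noindent
Since $(1/g)^\dagger=-g^\dagger$, the last condition says that for each $s\in K$ there is $g\succ1$ in $K$ with $s-g^{\dagger\dagger}\succcurlyeq g^\dagger$. So this is the usual notion of $\upl$-freeness from~\cite[\S11.6]{ADH} and~\cite[\S6]{Gehret}. If $\upl$ is a $\upl$-element over $K$ and $\mu$ lies in the same valued field, then by the ultrametric inequality,
\begin{equation}
\label{ball}
\text{$\mu$ is a $\upl$-element over $K$}\quad\Longleftrightarrow\quad \mu-\upl\prec\phi\ \text{ for all $\phi\in\Phi$.}
\end{equation}
The next lemma is a form of Rosenlicht's method of asymptotic integration~\cite{Rosenlicht}; compare~\cite[\S11.5]{ADH}.

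\begin{lemma}
\label{asint}
Let $f\in K^\times$.
\begin{enumerate}
\item If $f\asymp g'$, where $g\in K^\times$ and $g\not\asymp 1$, then $(f/g^\dagger)'\sim f$.
\item $-f^\dagger$ is a $\upl$-element over $K$ iff $vf\notin(\Gamma^{\neq})'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $f=ug'$ with $u\asymp1$. Then $(f/g^\dagger)'=(ug)'=f+u'g$, and $u'g\prec g^\dagger g\asymp f$ by (DV).

(2) We have $(f/\phi)'=f\cdot(f^\dagger-\phi^\dagger)/\phi$, so $-f^\dagger$ is a $\upl$-element over $K$ iff $(f/\phi)'\prec f$ for all $\phi\in\Phi$. By (1), this fails if $vf\in(\Gamma^{\neq})'$. Conversely, suppose it fails for $\phi$. Put $b:=f/\phi$ and $u:=f/b'\preccurlyeq1$. Then $u'b\prec\phi b=f$ by (DV), so $(ub)'=f+u'b\sim f$. By (H2) there is $c\in C$ with $ub-c\not\asymp1$, and thus $vf\in(\Gamma^{\neq})'$.
\end{proof}

\begin{cor}
\label{criterion}
A $\upl$-free $H$-field has asymptotic integration. If an $H$-field extension $L$ of $K$ (possibly $K$ itself) contains no $\upl$-element over $K$, then $L$ is $\upl$-free.
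\end{cor}
\begin{proof}
The first claim follows from Lemma~\ref{asint}(2). For the second, $L$ contains no $\upl$-element over $L$, because $\Phi\subseteq\Phi_L$. Then $L$ has asymptotic integration by Lemma~\ref{asint}(2), so $L$ is ungrounded and $\Gamma_L\neq\{0\}$.
\end{proof}

\begin{lemma}
\label{cofinal}
Let $L$ be an $H$-field extension of $K$ with $\Psi$ cofinal in $\Psi_L$. If $\upl\in K$ is a $\upl$-element over $K$, then it is a $\upl$-element over $L$.
\end{lemma}
\begin{proof}
Given $\theta\in\Phi_L$, take $\phi\in\Phi$ with $u:=\phi/\theta\preccurlyeq1$. By (DV) in $L$ we have $\phi^\dagger-\theta^\dagger=u'/u\prec\phi/u=\theta$. Together with $\upl+\phi^\dagger\prec\phi\preccurlyeq\theta$, this gives $\upl+\theta^\dagger\prec\theta$.
\end{proof}

\subsection{Algebraic extensions}
The following is a consequence of~\cite[11.6.8]{ADH}. We prove it directly, by one step of Newton's method.

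\begin{lemma}
\label{realclosure}
If $K$ is $\upl$-free, then $K^{\rc}$ is $\upl$-free.
\end{lemma}
\begin{proof}
Extend the valuation of $K^{\rc}$ to its algebraic closure. By Corollary~\ref{criterion}, it is enough to show that this algebraic closure contains no $\upl$-element over $K$. Suppose it does, and let $\upl$ be one of least degree $n$ over $K$; then $n\geq2$. Let $P\in K[X]$ be its minimum polynomial. The zeros $r_1,\dots,r_{n-1}$ of $\dot P$ have degree less than $n$, so by~\eqref{ball} there is $\theta\in\Phi$ with $\upl-r_i\succcurlyeq\theta$ for all $i$.

Asymptotic integration gives $g\in K$ with $g'\asymp\theta$, and $g\succ1$ by (DV). Put $a:=-g^{\dagger\dagger}\in K$ and $d:=\upl-a$. Then $d\prec g^\dagger\asymp\theta/g\prec\theta$. Hence $a-r_i\succcurlyeq\theta$ for all $i$, and
\[
\frac{\dot P(a+X)}{\dot P(a)}\ =\ \prod_{i=1}^{n-1}\Big(1+\frac{X}{a-r_i}\Big)\ =\ 1+\sum_{j=1}^{n-1}e_jX^j\qquad\text{with } e_j\preccurlyeq\theta^{-j}.
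\]
Integrate this polynomial identity from $0$ to $d$, and use $P(a+d)=0$. For $b:=a-P(a)/\dot P(a)\in K$ we get
\[
b-\upl\ =\ \sum_{j=1}^{n-1}\frac{e_jd^{j+1}}{j+1}\ \preccurlyeq\ \frac{d^2}{\theta}\ \prec\ \frac{\theta}{g^2}\ \asymp\ \Big(\frac1g\Big)'.
\]
By (DV) and~\eqref{ball}, $b$ is a $\upl$-element over $K$. This contradicts the $\upl$-freeness of $K$.
\end{proof}

\subsection{Creating a gap}
Next comes a version of~\cite[11.5.14]{ADH}. It is needed only for producing two Liouville closures.

\begin{lemma}
\label{gap}
Let $K$ be real closed with asymptotic integration, and let $\upl\in K$ be a $\upl$-element over $K$. If $L=K(f)$ is an $H$-field extension of $K$ with $f\neq0$ and $f^\dagger=-\upl$, then $vf$ is a gap in $L$.
\end{lemma}
\begin{proof}
Let $b\in K^\times$. By Lemma~\ref{asint}(2), $-b^\dagger$ is not a $\upl$-element over $K$, so~\eqref{ball} gives
\begin{equation}
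\label{large}
(f/b)^\dagger\ =\ -b^\dagger-\upl\ \succcurlyeq\ \phi\qquad\text{for some $\phi\in\Phi$.}
\end{equation}
Then $f/b\not\asymp1$ by (DV). Thus $vf\notin\Gamma$. As $\Gamma$ is divisible, the nonzero terms of a sum $\sum a_if^i$ with $a_i\in K$ have distinct values, so $\Gamma_L=\Gamma+\Z vf$. By divisibility again, each $z\in L^\times$ with $z\not\asymp1$ satisfies $z\asymp b$ or $z\asymp(f/b)^k$ for some $b\in K^\times$ and some nonzero $k\in\Z$. Accordingly $z^\dagger\asymp b^\dagger$ or $z^\dagger\asymp(f/b)^\dagger$, and so $\Psi$ is cofinal in $\Psi_L$ by~\eqref{large}.

It follows that $L$ is ungrounded, and that $vf\notin(\Gamma_L^{\neq})'$, by Lemmas~\ref{cofinal} and~\ref{asint}(2). Now apply ADH~\ref{basics}(2).
\end{proof}

\subsection{The sign argument}
We come to the heart of the proof.

\begin{prop}
\label{sign}
Let $K$ be real closed and $\upl$-free, and let $L$ be a real closed $H$-field extension of $K$ with $\trdeg(L|K)=1$. Suppose some nonzero $K$-derivation $D$ on $L$ commutes with $\partial$. Then $L$ is $\upl$-free.
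\end{prop}
\begin{proof}
Suppose not. By Corollary~\ref{criterion}, some $\upl\in L$ is a $\upl$-element over $K$. Then $\upl\notin K$, so $L$ is algebraic over $K(\upl)$. As $D\neq0$, it follows that $h:=D\upl\neq0$.

Given $a\in K$, the $\upl$-freeness of $K$ yields $\theta\in\Phi$ with $a+\theta^\dagger\succcurlyeq\theta$. Every $\upl$-element $\mu\in L$ over $K$ then satisfies
\[
a-\mu\ =\ (a+\theta^\dagger)-(\mu+\theta^\dagger)\ \sim\ a+\theta^\dagger\ \in\ K^\times.
\]
This has two consequences. First, the sign of $a-\mu$ does not depend on $\mu$, so all such $\mu$ realize the same cut in $K$. Second, $v(\upl-a)\in\Gamma$ for all $a\in K$, and hence $v\big((\upl-a)^2+b^2\big)\in\Gamma$ for all $a,b\in K$. Factoring polynomials over the real closed field $K$, we see that $K(\upl)$ has value group $\Gamma$. Since $\Gamma$ is divisible and $L$ is algebraic over $K(\upl)$, we get $\Gamma_L=\Gamma$.

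By asymptotic integration in $K$, we can therefore take $g\in K^\times$ with $g\not\asymp1$ and $g'\asymp h$. Put
\[
\phi\ :=\ g^\dagger\in\Phi,\qquad \epsilon\ :=\ \frac{\upl+\phi^\dagger}{\phi}\ \prec\ 1,\qquad \mu\ :=\ \upl-2\epsilon'.
\]
By (DV) in $L$ and~\eqref{ball}, $\mu$ is a $\upl$-element over $K$, so $\mu$ and $\upl$ realize the same cut in $K$. On the other hand, $D\epsilon=h/\phi$, because $\phi$ and $\phi^\dagger$ lie in $K$. Since $D$ commutes with $\partial$, Lemma~\ref{asint}(1) applied in $L$ gives
\[
D\mu\ =\ h-2(h/\phi)'\ \sim\ -h.
\]
Thus $D\upl\cdot D\mu<0$, contradicting Lemma~\ref{cut}.
\end{proof}

\section{Integration and exponential integration}
\label{integration}

\noindent
The goal of this section is the following result of Gehret; in this form it is recorded in~\cite[Proposition 1.3.15]{Normalizing}.

\begin{prop}
\label{preservation}
If $K$ is $\upl$-free, then every Liouville $H$-field extension of $K$ is $\upl$-free.
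\end{prop}

\noindent
Before proving it we construct the second derivation. The construction is classical: it is the infinitesimal action of the additive or multiplicative group, as in Picard--Vessiot theory.

\begin{lemma}
\label{commuting}
Let $L$ be a differential field extension of $K$ which is algebraic over $K(t)$, where $t\in L$ is transcendental over $K$ and $t'\in K$ or $t^\dagger\in K$. Then some nonzero $K$-derivation on $L$ commutes with $\partial$.
\end{lemma}
\begin{proof}
Let $D$ be the $K$-derivation on $L$ with $Dt=1$ if $t'\in K$, and with $Dt=t$ otherwise. In the first case $D(t')=0=(Dt)'$. In the second case $t'=at$ with $a\in K$, so $D(t')=at=(Dt)'$. Hence the derivation $D\partial-\partial D$ vanishes at $t$. It also vanishes on $K$, and therefore on the algebraic extension $L$ of $K(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{preservation}]
Let $L$ be a Liouville $H$-field extension of the $\upl$-free $H$-field $K$, and let $z\in L$. Take $t_1,\dots,t_n\in L$ as in the definition of a Liouville extension, with $z\in K(t_1,\dots,t_n)$. For $i=0,\dots,n$, let $K_i$ be the real closure of $K(t_1,\dots,t_i)$ inside $L^{\rc}$; this is a differential subfield of $L^{\rc}$. The constants of $L^{\rc}$ are algebraic over $C$, so they lie in $K_0$. Hence each $K_i$ is an $H$-field.

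By Lemma~\ref{realclosure}, $K_0$ is $\upl$-free. If $K_{i-1}$ is $\upl$-free, then so is $K_i$: either $K_i=K_{i-1}$, or $t_i$ is transcendental over $K_{i-1}$ and Lemma~\ref{commuting} and Proposition~\ref{sign} apply. Thus $K_n$ is $\upl$-free. So $z$ is not a $\upl$-element over $K_n$, and hence not over $L$. As $z$ was arbitrary, $L$ is $\upl$-free by Corollary~\ref{criterion}.
\end{proof}

\section{Counting Liouville closures}
\label{number}

\noindent
\emph{In this section the Liouville closures of an $H$-field are counted up to isomorphism over that $H$-field.}

\begin{thm}[Gehret]
\label{main}
Every $H$-field $K$ has one or two Liouville closures. Moreover:
\begin{enumerate}
\item it has exactly one iff $K$ is grounded or $K$ is $\upl$-free;
\item it has exactly two iff $K$ has a gap, or $K$ has asymptotic integration and is not $\upl$-free.
\end{enumerate}
\end{thm}

\noindent
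Our starting point is the following set of results from~\cite{MZ}.

\begin{ADH}
\label{known}
For every $H$-field $K$:
\begin{enumerate}
\item $K$ has one or two Liouville closures~\cite[10.6.12]{ADH}.
\item If $K$ is grounded, then it has only one~\cite[10.6.23]{ADH}.
\item If $\beta$ is a gap in $K$, then $K$ has Liouville closures $L_1$ and $L_2$, not isomorphic over $K$, with $\beta\in(\Gamma_{L_1}^{<})'$ and $\beta\in(\Gamma_{L_2}^{>})'$~\cite[10.6.25]{ADH}.
\item If no Liouville $H$-field extension of $K$, including $K$ itself, has a gap, then $K$ has only one Liouville closure~\cite[10.6.13, 10.6.14, and 10.6.17]{ADH}.
\end{enumerate}
\end{ADH}

\noindent
What has to be added is the case of asymptotic integration:

\begin{prop}
\label{remaining}
Suppose $K$ has asymptotic integration.
\begin{enumerate}
\item If $K$ is $\upl$-free, then it has only one Liouville closure.
\item If $K$ is not $\upl$-free, then it has two Liouville closures which are not isomorphic over $K$.
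\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{remaining}]
By ADH~\ref{basics}(2) and Corollary~\ref{criterion}, $K$ satisfies exactly one of the four conditions named in the theorem. In each case the number of Liouville closures is given by ADH~\ref{known}(1)--(3) and Proposition~\ref{remaining}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{remaining}]
(1) By Proposition~\ref{preservation}, every Liouville $H$-field extension of $K$ is $\upl$-free, so it has asymptotic integration and therefore no gap. Apply ADH~\ref{known}(4).

(2) Here we follow the plan of~\cite[\S12]{Gehret}. Put $R:=K^{\rc}$. Since $\Psi_R=\Psi$, the $H$-field $R$ is ungrounded. If $R$ has a gap, then it has two Liouville closures which are not isomorphic over $R$. These are also Liouville closures of $K$, and an isomorphism between them over $K$ would be the identity on the real closure $R$. So we may assume that $R$ has asymptotic integration.

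Take a $\upl$-element $\upl\in K$ over $K$. By Lemma~\ref{cofinal} it is also a $\upl$-element over $R$. In some Liouville closure $M$ of $R$, take $f\neq0$ with $f^\dagger=-\upl$. As $C_R$ is real closed, we have $C_M=C_R$. So $R(f)$ is an $H$-field, and it is a Liouville extension of $K$. By Lemma~\ref{gap}, $vf$ is a gap in $R(f)$. Now ADH~\ref{known}(3) gives Liouville closures $L_1,L_2$ of $R(f)$, hence of $K$, and elements $g_i\in L_i$ such that
\[
g_1\succ1,\quad g_1'\asymp f\ \text{ in $L_1$},\qquad\qquad g_2\prec1,\quad g_2'\asymp f\ \text{ in $L_2$}.
\]
Suppose $\sigma\colon L_1\to L_2$ is an isomorphism over $K$. Then $\sigma(f)^\dagger=-\upl=f^\dagger$, so $\sigma(f)/f$ is a nonzero constant and $\sigma(f)\asymp f$. Hence $g:=\sigma(g_1)$ satisfies $g\succ1$ and $g'\asymp g_2'$. But (DV) gives $g_2'\prec g^\dagger\prec g'$, a contradiction.
\end{proof}

\end{document}
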